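\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}

\title{Slopes in the signature spectrum of positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We determine the optimal slope in Baader's linear lower bound for the Levine-Tristram signatures of positive braids up to a factor two, for every $\omega \neq 1$, and we find the exact order of its second term as $\omega$ tends to one. Torus links turn out not to be extremal for any $\omega$. For the classical signature, we raise the best known asymptotic slope from one quarter to one third.
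\end{abstract}

\maketitle

\section{Introduction}

Non-trivial positive braid links have positive signature, by a theorem of Rudolph~\cite{R}, whose sign convention we adopt. Feller proved that their signature grows at least linearly in the first Betti number $b_1$ of the canonical Seifert surface~\cite{F1}. The best slope so far is due to Greene and Liechti: $\sigma \geq \frac14 b_1+\frac12$, except for unlinks~\cite{GL}. The slope $\frac12$ conjectured by Feller is correct on up to four strands~\cite{F2}, but Stanggassinger recently refuted it, with computer-generated examples on five and six strands~\cite{St}.

Baader extended the linear growth to the Levine-Tristram signatures $\sigma_\omega$, the signatures of the forms $(1-\omega)V+(1-\bar{\omega})V^T$, where $V$ is a Seifert matrix~\cite{B}. Since $\sigma_\omega=\sigma_{\bar{\omega}}$, we write $\omega=e^{2\pi i \theta}$ with $0<\theta\leq \frac12$. We are interested in the optimal slope
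$$c(\theta)=\inf_{n \geq 2} \, \liminf \left\{\frac{\sigma_{\omega}(\beta)}{b_1(\beta)} \,\middle|\, \beta \in B_n^+ \right\},$$
where $B_n^+$ is the monoid of positive braids on $n$ strands and the limit inferior is taken as $b_1(\beta) \to \infty$. Baader's theorem says that $c(\theta)>0$ for transcendental~$\omega$. His proof yields a constant below $\theta(1-2\theta)$ for $\theta<\frac13$, and no explicit constant for $\theta>\frac13$. The natural candidate for $c(\theta)$ is $2\theta(1-\theta)$, the slope of large torus links. We show that this is never the right value, but always within a factor two of it.

\begin{theorem}
\label{main}
For all $\theta \in (0,\frac12]$, we have
$$\theta(1-\theta)<c(\theta)<2\theta(1-\theta).$$
Moreover, as $\theta \to 0$,
$$\frac{1}{\sqrt{\pi}} \leq \liminf \frac{2\theta-c(\theta)}{\theta^{3/2}} \leq \limsup \frac{2\theta-c(\theta)}{\theta^{3/2}} \leq \frac{4}{\sqrt{3}}.$$
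\end{theorem}

For $\theta=\frac12$, the strict upper bound is Stanggassinger's; the computations in~\cite{St} give $c(\frac12)<0.456$. The lower bounds on $c(\theta)$ come from an inequality for individual braids. Throughout, we put
$$\varphi=\pi\theta, \qquad g=\tfrac{2}{\pi}\sin\varphi+(1-2\theta)\cos\varphi, \qquad r=\sqrt{g^2-\cos^2\varphi},$$
$$\lambda_\pm(\theta)=\frac{2}{\pi}\left(\arctan\frac{\sin\varphi}{g} \pm \arctan r\right).$$

\begin{theorem}
\label{explicit}
For all $\theta \in (0,\frac12]$ and all $\beta \in B_n^+$ of length $\ell$:
$$\lambda_-(\theta)\,\ell-(n-1) \leq \sigma_\omega(\beta) \leq \lambda_+(\theta)\,\ell+(n-1).$$
\end{theorem}

An error term depending on $n$ is needed for $\theta<\frac16$, where $\sigma_\omega$ vanishes on all connected sums of trefoils. Theorem~\ref{explicit} makes Baader's bounds on ratios of signatures explicit.

\begin{corollary}
Let $\omega_k=e^{2\pi i \theta_k}$ with $\theta_1,\theta_2 \in (0,\frac12]$. For all $n \geq 2$, the following holds on $B_n^+$, as $b_1(\beta) \to \infty$:
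$$\frac{\lambda_-(\theta_1)}{\lambda_+(\theta_2)} \leq \liminf \frac{\sigma_{\omega_1}(\beta)}{\sigma_{\omega_2}(\beta)} \leq \limsup \frac{\sigma_{\omega_1}(\beta)}{\sigma_{\omega_2}(\beta)} \leq \frac{\lambda_+(\theta_1)}{\lambda_-(\theta_2)}.$$
Both bounds are asymptotic to $\theta_1/\theta_2$ as $\theta_1,\theta_2 \to 0$.
\end{corollary}

The value $\lambda_-(\frac12)=0.278\ldots$ already exceeds $\frac14$. A refinement of the proof gives more.

\begin{theorem}
\label{third}
For all $\beta \in B_n^+$, the classical signature satisfies
$$\sigma(\beta) \geq \tfrac13 b_1(\beta)-\tfrac{7}{10}n.$$
In particular, $c(\frac12) \geq \frac13$.
\end{theorem}

We prove the lower bounds in Sections~2 and~3, by adding an imaginary part to the Hermitian Seifert form and estimating the pivots of the resulting matrix. The upper bounds use cabled braids and the relation between signatures and the Burau representation found by Gambaudo and Ghys~\cite{GG}. Section~4 treats small and irrational values of~$\theta$, Section~5 the rational ones. We do not determine $c(\theta)$ exactly for any~$\theta$. Also, Theorem~\ref{third} improves on the inequality of Greene and Liechti only when $b_1(\beta)>8.4\,n+6$; we do not know whether its error term can be removed.

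\section{Pivots and $0<\theta\leq\frac12$}

The canonical Seifert surface of a word $\beta=\sigma_{j_1}\cdots\sigma_{j_\ell} \in B_n^+$ consists of $n$ discs and $\ell$ bands. Its first homology is the kernel of
$$E \colon \C^\ell \to \C^{n-1}, \qquad Ef=\sum_t f_t e_{j_t},$$
so $0 \leq \ell-b_1(\beta) \leq n-1$. A basis is given by the bricks, the differences of two consecutive bands of the same index. Let $C$ be the matrix of size $n-1$ with ones on the diagonal, $-1$ just above it, and zeros elsewhere. Then the Seifert form is the restriction to $\ker E$ of
$$V_{st}=\tfrac12\big(\delta_{st}+\sgn(t-s)\,C_{j_sj_t}\big).$$
Indeed, this form has the value $1$ on a brick paired with itself. On two consecutive bricks of the same index, its values in the two orders are $0$ and $-1$. On two interlaced bricks of adjacent indices they are $0$ and $\pm1$, with a sign depending on which brick starts first. All other values are zero. This is the usual Seifert matrix of a positive braid~\cite{Co}; see~\cite{P} for a similar chain level description.

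We divide the form $(1-\omega)V+(1-\bar\omega)V^T$ by $2\sin\varphi$ and replace $f_t$ by $e^{-i\varphi j_t}f_t$. This shows that $\sigma_\omega(\beta)$ is the signature of
\begin{equation}
\label{form}
Q_{st}=\delta_{st}\sin\varphi+\tfrac{i}{2}\sgn(s-t)\,H_{j_sj_t}
\end{equation}
on $\ker E$, where $H$ is the tridiagonal matrix with $2\cos\varphi$ on the diagonal and $-1$ on both sides of it.

The following way of counting eigenvalues is inspired by the theory of triangular dissipative operators, due to Liv\v{s}ic, Matsaev and others~\cite{GK}. A square matrix $A$ is called dissipative if $\im A=\frac{1}{2i}(A-A^*)$ is positive semidefinite. If $A$ is also invertible, its eigenvalues have arguments in $[0,\pi]$, and their sum $\Phi(A)$ is continuous in~$A$. The pivots of $A$ are the quotients of its consecutive leading principal minors. If these minors are non-zero, then the pivots have arguments in $[0,\pi]$, and these add up to $\Phi(A)$ as well. Indeed, each pivot is a value $f^*Af$, and on the convex set $\{\im A>0\}$ both sums are continuous branches of $\arg\det$ that agree at~$iI$. The general case follows by continuity.

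\begin{lemma}
\label{count}
Let $A$ be invertible and dissipative, of size $\ell$, and let $K$ be a subspace on which the form $\im A$ vanishes. Then
$$\left|\sign(\re A|_K)-\ell+\tfrac{2}{\pi}\Phi(A)\right| \leq \ell-\dim K.$$
\end{lemma}

\begin{proof}
Suppose that $\re A|_K$ has $k$ non-positive eigenvalues, and use an orthonormal basis that begins with corresponding eigenvectors. As $\varepsilon \searrow 0$, the arguments of the first $k$ pivots of $A+(i\varepsilon^2-\varepsilon)I$ tend to $\pi$, and the other arguments are positive. Hence $\Phi(A) \geq \pi k$, and $\sign(\re A|_K) \geq \dim K-\frac{2}{\pi}\Phi(A)$. The other inequality follows by passing to $-A^*$.
\end{proof}

The matrix $H$ is the Toeplitz matrix with symbol $h(x)=2\cos\varphi-2\cos x$. We write $H=H_+-H_-$, where $H_\pm$ is the Toeplitz matrix with symbol $\max(\pm h,0)$. Both are positive semidefinite, and integrating the symbols shows that their diagonal entries are $g \pm \cos\varphi$. Put
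$$X=H_+^{1/2}E, \quad Y=H_-^{1/2}E, \quad P=X^*X, \quad N=Y^*Y,$$
$$A=Q+\tfrac{i}{2}(P+N).$$
We indicate the word by a subscript when needed. The matrix $A$ is dissipative, and $\im A$ vanishes on $\ker E$. It agrees with $iP$ below the diagonal and with $iN$ above it, and its diagonal entries are $\sin\varphi+ig$.

\begin{lemma}
\label{schur}
Let $\beta,w$ be positive words, with $A_\beta$ invertible. Then the Schur complement of $A_\beta$ in $A_{\beta w}$ is $A_w+X_w^*\Theta Y_w$, for a matrix $\Theta$ of operator norm at most one.
\end{lemma}

\begin{proof}
The off-diagonal blocks of $A_{\beta w}$ are $iX_w^*X_\beta$ and $iY_\beta^*Y_w$, so the formula holds with $\Theta=X_\beta A_\beta^{-1}Y_\beta^*$. For $f=A_\beta^{-1}Y_\beta^*y$, we find
$$\tfrac12\big(|X_\beta f|^2+|Y_\beta f|^2\big)=\im(f^*A_\beta f)=\im\big((Y_\beta f)^*y\big) \leq \tfrac12\big(|Y_\beta f|^2+|y|^2\big).$$
Therefore $|\Theta y|=|X_\beta f| \leq |y|$.
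\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
If $w$ is a single letter, then $|X_w||Y_w|=r$. By Lemma~\ref{schur} and induction, all pivots of $A_\beta$ lie in the disc of radius $r$ around $\sin\varphi+ig$. The centre has modulus $\sqrt{1+r^2}$, so the disc avoids zero, and the argument of each pivot differs from $\frac{\pi}{2}-\arctan\frac{\sin\varphi}{g}$ by at most $\arctan r$. Thus $\ell-\frac{2}{\pi}\Phi(A_\beta)$ lies between $\lambda_-\ell$ and $\lambda_+\ell$. Now apply Lemma~\ref{count} with $K=\ker E$.
\end{proof}

In particular, $c(\theta) \geq \lambda_-(\theta)$. From $g-\cos\varphi=\frac{2}{3\pi}\varphi^3+O(\varphi^5)$ we get
$$\lambda_\pm(\theta)=2\theta \pm \tfrac{4}{\sqrt3}\,\theta^{3/2}+O(\theta^{7/2}),$$
which gives the constant $4/\sqrt3$ in Theorem~\ref{main}.

Next, we check that $\lambda_-(\theta)>\theta(1-\theta)$. The half-angle formula, applied to $e^{i\pi\lambda_-/2}=(g+i\sin\varphi)(1-ir)/(1+r^2)$, yields
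$$\tan\frac{\pi\lambda_-}{4}=\frac{1-g}{\sin\varphi+r}.$$
Put $u=(1-2\theta)\sin\varphi$ and $v=\pi\theta(1-\theta)\cos\varphi$. The Becker-Stark inequalities~\cite{BS} state that $\frac{8}{\pi^2}<(1-4\theta^2)\frac{\tan\varphi}{\varphi}<1$ for $0<\theta<\frac12$. Since $1 \leq (1+2\theta)(1-\theta) \leq \frac98$, they imply $0.72\,v \leq u \leq v$. On the one hand, this gives
$$r^2=\tfrac{4}{\pi^2}\sin^2\varphi+\tfrac{4}{\pi}(u-v)\cos\varphi \leq \tfrac{4}{\pi^2}\sin^2\varphi.$$
On the other hand, the function $1-g-1.31\,\theta(1-\theta)\sin\varphi$ vanishes at $\theta=0$ and has derivative $\pi u-1.31(u+v) \geq 0$. As $1.31>\frac45(1+\frac2\pi)$, we obtain $\tan\frac{\pi\lambda_-}{4} \geq \frac45\theta(1-\theta)$. By concavity of the arctangent,
$$\lambda_-(\theta) \geq \tfrac{16}{\pi}\arctan\left(\tfrac15\right)\theta(1-\theta)>\theta(1-\theta).$$

\section{Short words and $\omega=-1$}

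The estimate of the previous section cannot be sharp for many consecutive pivots at once. In order to exploit this, we treat up to four letters at a time. In this section $\theta=\frac12$, so $g=\frac2\pi$, and the entries of $H_\pm$ at distance $0,1,2,3$ from the diagonal are $g,\mp\frac12,\frac{g}{3},0$.

For a positive word $w$, the matrix $L=A_w-iN_w$ is lower triangular, with ones on the diagonal. Let $t_1^2,t_2^2,\ldots$ be the eigenvalues of $L^{-1}P_w(L^*)^{-1}N_w$, with $t_k \geq 0$, and define
$$\kappa(w)=\Phi(A_w)+\sum_k \arctan t_k.$$

\begin{lemma}
\label{block}
For all positive words $\beta,w$, we have $\Phi(A_{\beta w}) \leq \Phi(A_\beta)+\kappa(w)$.
\end{lemma}

\begin{proof}
We drop the subscript $w$ and put
$$Z=YA^{-1}X^*, \qquad a=I+iYL^{-1}Y^*, \qquad b=YL^{-1}X^*.$$
From $A=L+iN$ we get $aZ=b$, and from $L-L^*=i(P-N)$ we get $aa^*=I+bb^*$. Hence $Z^*Z=b^*(I+bb^*)^{-1}b$. The non-zero singular values of $b$ are the non-zero $t_k$, so those of $Z$ are the numbers $\sin(\arctan t_k)<1$.

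By Lemma~\ref{schur}, $\Phi(A_{\beta w})-\Phi(A_\beta)=\Phi(A+X^*\Theta Y)$. For $0 \leq s \leq 1$, the matrix $A+sX^*\Theta Y$ is dissipative, with determinant $\det A \cdot \det(I+s\Theta Z) \neq 0$. If $z_k$ are the eigenvalues of $\Theta Z$, it follows that
$$\Phi(A+X^*\Theta Y)-\Phi(A)=\sum_k \arg(1+z_k) \leq \sum_k \arcsin|z_k|.$$
The function $\arcsin(e^x)$ is increasing and convex. By Weyl's inequality~\cite{W}, the last sum does not decrease when the $|z_k|$ are replaced by the singular values of $\Theta Z$, and these are bounded by the singular values of $Z$.
\end{proof}

We abbreviate words by their indices. The number $\kappa(w)$ does not change when all indices are shifted or reflected. We need it for the eight words below. In each case, a unitary change of basis splits $A_w$ into blocks of size at most two, whose determinants (other than $1$) are the listed factors, so $\Phi(A_w)$ is the sum of their arguments. The non-zero $t_k$ are the absolute values of the roots of~$p_w$.
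{\footnotesize
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
w & \det A_w & p_w(t) \\ \hline
1 & 1+ig & t-g \\
11 & 1+2ig & t-2g \\
21 & (\frac12+ig)(\frac32+ig) & t^2-gt-g^2+\frac14 \\
121 & (\frac12+ig)(1+2ig) & t^2-2g^2+\frac12 \\
321 & (1+\frac43ig)(\frac12-\frac23g^2+\frac53ig) & t^3-\frac43gt^2+(\frac12-\frac{14}{9}g^2)t+\frac89g^3-\frac13g \\
213 & (1+\frac23ig)(\frac12-\frac43g^2+\frac73ig) & (t-\frac23g)(t^2-\frac53gt-\frac43g^2+\frac12) \\
2132 & (1+\frac23ig)(1+2ig)(\frac43ig) & (t-\frac23g)(t^2-\frac43gt-\frac83g^2+1) \\
4321 & (\frac54-\frac89g^2+\frac{17}{6}ig)(\frac14-\frac89g^2+\frac76ig) & t^4-\frac43gt^3+(\frac34-\frac{22}{9}g^2)t^2+(\frac{40}{27}g^3-\frac{7}{12}g)t \\
 & & \qquad +\frac{64}{81}g^4-\frac{17}{36}g^2+\frac1{16}
\end{array}$$}%
From here to the end of the section, angles are measured in degrees. We call $e(w)=\kappa(w)-60\,\ell(w)$ the excess of~$w$. Substituting $g=\frac2\pi$ gives the following values, with $\Phi(A_w)$ and the $t_k$ rounded.
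{\small
$$\begin{array}{l|r|l|r}
w & \Phi(A_w) & t_k & e(w) \leq \\ \hline
1 & 32.482 & 0.63662 & 4.97 \\
11 & 51.854 & 1.27324 & -16.29 \\
21 & 74.851 & 0.82487,\ 0.18825 & 5.04 \\
121 & 103.708 & 0.55729,\ 0.55729 & -18.02 \\
321 & 118.105 & 0.96555,\ 0.20380,\ 0.08709 & -1.39 \\
213 & 114.554 & 1.09782,\ 0.42441,\ 0.03678 & 7.34 \\
2132 & 164.851 & 0.93518,\ 0.42441,\ 0.08636 & -4.12 \\
4321 & 162.188 & 1.06458,\ 0.24654,\ 0.07587,\ 0.04509 & -10.24
\end{array}$$}

\begin{proof}[Proof of Theorem~\ref{third}]
Represent $\beta$ by its lexicographically smallest positive word $\sigma_{j_1}\cdots\sigma_{j_\ell}$; a related normalisation is used in~\cite{GL}. Assign to the $t$-th letter the step $d_t=j_{t+1}-j_t$, and put $d_\ell=3$. Distant generators commute, so all steps are at least $-1$. The braid relation excludes the subword $\sigma_j\sigma_{j-1}\sigma_j$, so a step $-1$ is never followed by a step~$1$.

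We cut the word into pieces from left to right, according to the upcoming steps, as in the next table. There, $*$ stands for an arbitrary step, $k^+$ for a step at least $k$, and the pieces are given up to a shift of indices. The patterns cover all possibilities, and the process ends exactly at the last letter, since $d_\ell=3$. Dots subdivide a piece into words from our list and their reflections. We denote by $e$ the total excess of these words, and by $d$ the sum of the steps in the piece.
{\footnotesize
$$\begin{array}{l|l|r|r||l|l|r|r}
\text{steps} & \text{piece} & e \leq & d \geq & \text{steps} & \text{piece} & e \leq & d \geq \\ \hline
2^+ & 1 & 4.97 & 2 & -1,2,2^+ & 213 & 7.34 & 3 \\
0,* & 11 & -16.29 & -1 & -1,2,0,* & 21{\cdot}33 & -11.25 & 0 \\
1,2^+ & 12 & 5.04 & 3 & -1,2,-1,* & 2132 & -4.12 & -1 \\
1,1,* & 123 & -1.39 & 1 & -1,2,1,0^+ & 2134=234{\cdot}1 & 3.58 & 2 \\
1,0,* & 1{\cdot}22 & -11.32 & 0 & -1,2,1,-1,* & 21{\cdot}343 & -12.98 & 0 \\
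1,-1,* & 121 & -18.02 & -1 & -1,-1,2^+ & 321 & -1.39 & 0 \\
-1,0,* & 2{\cdot}11 & -11.32 & -2 & -1,-1,0,* & 32{\cdot}11 & -11.25 & -3 \\
-1,3^+ & 21 & 5.04 & 2 & -1,-1,-1,* & 4321 & -10.24 & -4
\end{array}$$}%
In all sixteen cases, $e \leq 2.54\,d$. The steps add up to $j_\ell-j_1+3 \leq n+1$. After rewriting the pieces $2134$ as indicated, Lemma~\ref{block} shows that the resulting word for $\beta$ satisfies $\Phi(A) \leq 60\,\ell+2.54\,(n+1)$. By Lemma~\ref{count},
\[
\sigma(\beta) \geq b_1(\beta)-\frac{\Phi(A)}{90} \geq \frac{b_1(\beta)}{3}-\frac{2(n-1)}{3}-\frac{2.54\,(n+1)}{90} \geq \frac{b_1(\beta)}{3}-\frac{7n}{10}. \qedhere
\]
\end{proof}

\section{Three cables and $\theta \to 0$}

We equip $W=\C^{n-1}$ with the Hermitian form $\langle a,b\rangle=a^*Hb$. Its determinant is $\sin n\varphi/\sin\varphi$, and we always choose $n$ so that this is non-zero. The generator $\sigma_j$ acts on $W$ by the isometry
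$$T_j \colon a \mapsto a-e^{i\varphi}\langle e_j,a\rangle e_j.$$
This is the reduced Burau representation at $\omega$, with Squier's invariant form~\cite{Sq}. We let the letters of a braid $\beta$ act in the order in which they are written, and call the resulting isometry $U_\beta$. For an interval $I$ of strands, let $W_I$ be spanned by the $e_j$ with $j,j+1 \in I$. The full twist $\Delta_I^2$ acts on $W_I$ as the scalar $\omega^{|I|}$, and trivially on $W_I^\perp$.

Given isometries $U_1,\ldots,U_m$, let $\mu(U_1,\ldots,U_m)$ be the signature of
$$\sum_s \im\langle U_sa_s,a_s\rangle+\sum_{s<t}\im\langle z_s,z_t\rangle, \qquad z_s=U_sa_s-a_s,$$
on the space of all $(a_1,\ldots,a_m) \in W^m$ with $\sum z_s=0$. The next lemma is a version of the formula of Gambaudo and Ghys~\cite{GG}. We include a proof, since $\omega$ need not be a root of unity.

\begin{lemma}
\label{meyer}
For positive braids $\beta_1,\ldots,\beta_m$, we have
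$$\sigma_\omega(\beta_1\cdots\beta_m)=\sum_s\sigma_\omega(\beta_s)+\mu(U_{\beta_1},\ldots,U_{\beta_m}).$$
\end{lemma}

\begin{proof}
First consider a single word. A vector $f$ is $Q$-orthogonal to $\ker E$ if and only if $Qf=-\frac{i}{2}E^*H(2a+Ef)$ for some $a \in W$. With $x_t=a+\sum_{s \leq t}f_se_{j_s}$, this equation reads
$$f_t\sin\varphi+\tfrac{i}{2}\langle e_{j_t},x_{t-1}+x_t\rangle=0,$$
or equivalently $x_t=T_{j_t}x_{t-1}$, for all $t$. So every $a$ determines such a vector $f$, with $Ef=U_\beta a-a$ and $f^*Qf=\im\langle U_\beta a,a\rangle$.

The form~\eqref{form} of the product is the sum of the forms of the factors and of the terms $\im\langle E_{\beta_s}f^s,E_{\beta_t}f^t\rangle$, $s<t$, where $f^s$ is the part of $f$ belonging to~$\beta_s$. On the subspace $\bigoplus\ker E_{\beta_s}$ of $\ker E$, it has signature $\sum\sigma_\omega(\beta_s)$. On the orthogonal complement of this subspace in $\ker E$, it has signature $\mu$, by the above. For any Hermitian form, the signatures of a subspace and of its orthogonal complement add up to the total signature.
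\end{proof}

Since $\mu(U,U')$ is bounded, the limit $\tilde\sigma(\beta)=\lim\sigma_\omega(\beta^m)/m$ exists and is additive on commuting braids. Let $\tau(x)=2\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part of $x$, and put $D(\beta)=\tilde\sigma(\beta)-\tau(\theta)\ell(\beta)$. Every non-trivial positive braid gives an upper bound
\begin{equation}
\label{upper}
c(\theta) \leq 2\theta(1-\theta)+\frac{D(\beta)}{\ell(\beta)}.
\end{equation}
The standard formula for the signatures of torus links (see \cite[Section~5]{GG}) yields, for the full twist on $k$ strands,
$$\tilde\sigma(\Delta^2)=\sum_{s=1}^{k-1}\big(k-2|k\theta-s|\big)=k^2\tau(\theta)-\tau(k\theta).$$
For adjacent intervals $I,J$, let $\gamma_{I,J}=\Delta_{I\cup J}^2\Delta_I^{-2}\Delta_J^{-2}$. This is a cable of the square of a generator, hence a positive braid of length $2|I||J|$. The three full twists commute, so
\begin{equation}
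\label{cable}
D(\gamma_{I,J})=\tau(|I|\theta)+\tau(|J|\theta)-\tau\big((|I|+|J|)\theta\big).
\end{equation}

For $\alpha \in [0,\pi)$ and a vector $u \neq 0$ with $\langle u,u\rangle=2\sin\alpha$, consider the isometry
$$R_{u,\alpha} \colon a \mapsto a-ie^{-i\alpha}\langle u,a\rangle u.$$
It fixes $u^\perp$ and multiplies $u$ by $e^{-2i\alpha}$. For example, $T_j=R_{e_j,\frac\pi2-\varphi}$. All our examples rest on the following resonance.

\begin{proposition}
\label{lock}
Let $\beta,\beta' \in B_n^+$. Suppose that $W$ is the orthogonal sum of a subspace $W_0$ and of lines, all invariant under $U_\beta$ and $U_{\beta'}$, and that these isometries restrict to $R_{u,\alpha}$ and $R_{u',\alpha'}$ on $W_0$. If $|\langle u,u'\rangle|>2\cos\frac{\alpha-\alpha'}{2}$, then
$$D(\beta\beta')=D(\beta)+D(\beta')-\tfrac{2}{\pi}(\pi-\alpha-\alpha').$$
\end{proposition}

\begin{proof}
Write $U,U'$ for the two isometries. By Lemma~\ref{meyer}, $D(\beta\beta')-D(\beta)-D(\beta')$ is the limit of
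\begin{equation}
\label{diff}
\tfrac1m\big(\mu(U,U',\ldots,U,U')-\mu(U,\ldots,U)-\mu(U',\ldots,U')\big),
\end{equation}
where the sequences consist of $m$ periods. Each term is additive over the summands of $W$.

Suppose first that all $z_s=\xi_s v$ range over one line, with $\langle v,v\rangle=2h$, and that $\im\langle U_sa_s,a_s\rangle=S_s|\xi_s|^2$, with $S_s+ih \neq 0$. Then $\mu$ is the signature of the matrix $S_s\delta_{st}+ih\sgn(s-t)$ on the hyperplane $\sum\xi_s=0$. Adding $i|h|$ to all entries makes this matrix triangular and dissipative. By Lemma~\ref{count},
$$\mu=\sum_s\Big(1-\tfrac{2}{\pi}\arg(S_s+i|h|)\Big),$$
up to an error of at most one. This applies to each invariant line, where isometries acting trivially can be omitted. Hence these lines do not contribute to the limit of~\eqref{diff}. It also applies to $\mu(U,\ldots,U)$ on $W_0$, with $v=u$, $S_s=\cos\alpha$ and $h=\sin\alpha$, and gives $m(1-\frac{2\alpha}{\pi})+O(1)$. The same holds for $U'$.

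It remains to show that $\mu(U,U',\ldots,U,U')$ vanishes on $W_0$. We may assume $\langle u,u'\rangle=2\rho>0$. Since $\rho^2>\cos^2\frac{\alpha-\alpha'}{2} \geq \sin\alpha\sin\alpha'$, the vectors $u,u'$ are independent. We can therefore write the $z_s$ alternately as $\xi_tu$ and $\xi'_tu'$, with $\xi_t=x_t-x_{t-1}$, $\xi'_t=y_t-y_{t-1}$ and $t \in \Z/m$. The form becomes
$$\sum_t \Big(|\xi_t|^2\cos\alpha+|\xi'_t|^2\cos\alpha'+\im\langle x_{t-1}u+y_{t-1}u',\xi_tu\rangle+\im\langle x_tu+y_{t-1}u',\xi'_tu'\rangle\Big).$$
It splits into the Fourier modes $x_t=xe^{2i\psi t}$, $y_t=ye^{i\psi(2t+1)}$, with $\psi=0,\frac{\pi}{m},\ldots,\frac{(m-1)\pi}{m}$. On such a mode, its matrix is
$$4m\sin\psi\begin{pmatrix}\sin(\psi+\alpha)&\rho\\ \rho&\sin(\psi+\alpha')\end{pmatrix}.$$
This has signature zero, since $\sin(\psi+\alpha)\sin(\psi+\alpha') \leq \cos^2\frac{\alpha-\alpha'}{2}<\rho^2$.
\end{proof}

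We now divide the strands into three consecutive intervals $I,J,I'$ of sizes $k,j,k'$, and consider the positive braids
$$\beta=\gamma_{I,J}^2, \qquad \beta'=\gamma_{J,I'}.$$
Put $x=\pi\{k\theta\}$, $\varepsilon=\pi\{j\theta\}$, $x'=\pi\{k'\theta\}$. We fix $\nu \in (0,2)$ and suppose that $\varepsilon>0$ is small and
\begin{equation}
\label{choice}
\left|x-\tfrac{3\pi}{4}\right| \leq \varepsilon, \qquad \left|x'-\tfrac{\pi}{2}-\nu\sqrt{\varepsilon}\right| \leq \varepsilon.
\end{equation}
Then the spaces $W_I,W_J,W_{I'},W_{I\cup J},W_{J\cup I'}$ and $W$ are non-degenerate. The first three are mutually orthogonal, and both braids act on each of them by scalars. Let $W_0$ be the orthogonal complement of their sum, and let $u_0,u_0'$ be the projections of $e_k,e_{k+j}$ to $W_0$. The corner entries of the inverse of $H|_{W_J}$ are $\sin((j-1)\varphi)/\sin j\varphi$ and $\sin\varphi/\sin j\varphi$, and similarly for $I,I'$. We deduce the following formulas, which also hold for $j=1$:
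$$\langle u_0,u_0\rangle=\frac{\sin\varphi\,\sin(x+\varepsilon)}{\sin x\,\sin\varepsilon}, \quad \langle u'_0,u'_0\rangle=\frac{\sin\varphi\,\sin(x'+\varepsilon)}{\sin x'\,\sin\varepsilon}, \quad |\langle u_0,u'_0\rangle|=\frac{\sin\varphi}{\sin\varepsilon}.$$
On $W_0$, the braid $\beta$ multiplies $u_0$ by $\omega^{2(k+j)}$ and fixes $u_0^\perp$, and $\beta'$ multiplies $u_0'$ by $\omega^{j+k'}$ and fixes its orthogonal complement. So they act as $R_{u,\alpha}$ and $R_{u',\alpha'}$, for suitable multiples $u,u'$ of $u_0,u_0'$, where
$$\alpha=2\pi-2x-2\varepsilon, \qquad \alpha'=\pi-x'-\varepsilon.$$
Both angles are close to $\frac{\pi}{2}$, and $\eta=\pi-\alpha-\alpha'=\nu\sqrt\varepsilon+O(\varepsilon)$. Since $\cos^2\frac{\alpha-\alpha'}{2}=\sin\alpha\sin\alpha'+\sin^2\frac{\eta}{2}$, the inequality required in Proposition~\ref{lock} reads
$$\sin^2\frac{\eta}{2}<\sin\alpha\sin\alpha'\left(\frac{\sin x\,\sin x'}{\sin(x+\varepsilon)\sin(x'+\varepsilon)}-1\right).$$
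As $\varepsilon \to 0$, the left side is asymptotic to $\frac14\nu^2\varepsilon$ and the right side to $\varepsilon$. So the inequality holds for small $\varepsilon$. By~\eqref{cable}, $D(\beta)$ and $D(\beta')$ are $O(\varepsilon)$, and we conclude
\begin{equation}
\label{deficit}
D(\beta\beta')=-\tfrac{2\nu}{\pi}\sqrt{\varepsilon}+O(\varepsilon),
\end{equation}
with an error term that is uniform in $\theta$.

If $\theta$ is irrational, we can choose $j$ so that $\varepsilon$ is as small as we like, and then $k,k'$ satisfying~\eqref{choice}. By~\eqref{upper} and~\eqref{deficit}, $c(\theta)<2\theta(1-\theta)$.

If $\theta$ is small, we take $j=1$, so $\varepsilon=\pi\theta$. Then~\eqref{choice} holds for suitable $k \sim \frac{3}{4\theta}$ and $k' \sim \frac{1}{2\theta}$, and $\beta\beta'$ has length $4k+2k' \sim \frac{4}{\theta}$. Therefore
$$c(\theta) \leq 2\theta-\frac{\nu+o(1)}{2\sqrt\pi}\,\theta^{3/2}.$$
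Letting $\nu$ tend to $2$, we obtain the constant $1/\sqrt{\pi}$ in Theorem~\ref{main}.

\section{Heisenberg groups and $\theta \in \Q$}

Let $\theta$ be rational, with denominator $q \geq 2$, and fix $n \geq q+3$ not divisible by~$q$. Here the role of the middle cable is played by $I=\{1,\ldots,q\}$. The radical of $W_I$ is spanned by a multiple $v$ of $\sum_{j<q}\sin(j\varphi)e_j$, which we normalise by $\langle v,e_q\rangle=1$. If $W'$ denotes the span of $e_{q+1},\ldots,e_{n-1}$, then $W_I^\perp=\C v \oplus W'$. For $c \in \R$ and $x \in W'$, we define isometries
$$Z_c(a)=a-ic\langle v,a\rangle v,$$
$$F_x(a)=a+\langle v,a\rangle x-\big(\langle x,a\rangle+\tfrac12\langle x,x\rangle\langle v,a\rangle\big)v.$$
They generate a Heisenberg group: the $Z_c$ are central, and
\begin{equation}
\label{heis}
Z_cZ_{c'}=Z_{c+c'}, \qquad F_xF_y=F_{x+y}Z_{\im\langle x,y\rangle}.
\end{equation}

\begin{proposition}
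\label{twist}
There exists $w \in B_n^+$ with $D(w)=0$ and $U_w=Z_c$, for some $c>4$.
\end{proposition}

\begin{proof}
Let $G$ be the group of isometries $U$ of $W$ that act on $W_I$ as a $q$-th root of unity $\chi(U)$, and trivially on $W_I^\perp/\C v$. It contains the $F_x$, and the $Z_c$ form a central subgroup $Z$. We write $\equiv$ for equality modulo~$Z$. If $\chi(U)=1$, then $U-1$ has image in $W_I^\perp$, so $Ue_q \in e_q+x+\C v$ for some $x \in W'$. Then $F_x^{-1}U-1$ has image in $\C v$, whence $U \equiv F_x$. In particular, $G$ is solvable. Evaluating on $e_q$, we also find
\begin{equation}
\label{conj}
UF_xU^{-1} \equiv F_{\overline{\chi(U)}x} \qquad (U \in G).
\end{equation}
If $\chi(U) \neq 1$, then $U^q \equiv F_x$ commutes with $U$, which forces $x=0$. So $U$ has finite order in $G/Z$.

For $k=1,2,3$, put $\gamma_k=\gamma_{I,\{q+1,\ldots,q+k\}}$. Let $\Gamma^+$ be the monoid and $\Gamma$ the group generated by these three positive braids. They arise from $\sigma_1^2$, $\sigma_1\sigma_2^2\sigma_1$, $\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1$ by cabling the first strand. The latter generate the group of pure braids in which the first strand moves around three fixed ones. Hence $\Gamma$ is also the group generated by all conjugates of $\gamma_1$ under $\langle\sigma_{q+1},\sigma_{q+2}\rangle$.

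The twist $\Delta_I^2$ fixes $W_I$ and $W_I^\perp$ pointwise, so its isometry lies in $Z$. Thus $U_{\gamma_1} \equiv M$, where $M$ is multiplication by $\omega$ on the non-degenerate space $W_I \oplus \C e_q$, and the identity on its orthogonal complement. This complement spans $W_I^\perp$ together with $v$, so $M \in G$ and $\chi(M)=\omega$. An element $T$ of the group $\langle T_{q+1},T_{q+2}\rangle$ fixes $W_I$ pointwise and maps $e_q$ to $e_q+x$, for some $x \in W'$. Comparing eigenspaces, we get $TMT^{-1}=F_xMF_x^{-1}$. Hence $\Gamma$ maps into~$G$. Moreover, by~\eqref{conj}, its image in $G/Z$ contains
$$TMT^{-1}M^{-1} \equiv F_{(1-\bar\omega)x}.$$
The choices $T=T_{q+1}$ and $T=T_{q+2}T_{q+1}$ give the vectors $e^{i\varphi}e_{q+1}$ and $e^{i\varphi}e_{q+1}+e^{2i\varphi}e_{q+2}$, whose product has imaginary part $-\sin\varphi \neq 0$. So the image of $\Gamma$ in $G/Z$ contains elements $F_x,F_y$ with $\im\langle x,y\rangle>0$.

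The image of $\Gamma^+$ in $G/Z$ is a group. Indeed, for every element $U$ of it, $U$ or $UM$ has $\chi \neq 1$, hence finite order. Therefore $\Gamma^+$ contains four braids acting as $F_{\pm x}$ and $F_{\pm y}$, modulo~$Z$. By~\eqref{heis}, a suitable product $w$ of their $m$-th powers acts as $Z_c$, with
$$c=2m^2\im\langle x,y\rangle+O(m).$$
This exceeds $4$ for large $m$.

It remains to show that $D(w)=0$. For a root of unity $\omega$ and arbitrary braids, $\sigma_\omega(\beta\beta')-\sigma_\omega(\beta)-\sigma_\omega(\beta')$ is, up to sign, the Meyer cocycle of the two Burau matrices \cite[Theorem~A]{GG}. In particular, it is a bounded function of $U_\beta$ and $U_{\beta'}$. The image of $\Gamma$ is solvable, so every bounded real $2$-cocycle on it is the coboundary of a bounded function~\cite{Gr}. Hence $\sigma_\omega|_\Gamma$ is at bounded distance from a homomorphism, which must be $\tilde\sigma|_\Gamma$. So $D$ is additive on $\Gamma^+$, and it vanishes on $\gamma_1,\gamma_2,\gamma_3$ by~\eqref{cable}, since $q\theta \in \Z$.
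\end{proof}

We have $Z_c=R_{\sqrt{c}\,v,0}$ and $\langle\sqrt{c}\,v,e_q\rangle=\sqrt{c}>2$. So Proposition~\ref{lock} applies to $w$ and $\sigma_q$, with $W_0=W$, $\alpha=0$ and $\alpha'=\frac{\pi}{2}-\varphi$. As $\tilde\sigma(\sigma_q)=2\theta$, it gives
$$D(w\sigma_q)=2\theta-\tau(\theta)-(1+2\theta)=-1-\tau(\theta)<0.$$
By~\eqref{upper}, $c(\theta)<2\theta(1-\theta)$ for rational $\theta$ as well. This completes the proof of Theorem~\ref{main}.

\end{document}
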